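\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QT}{\mathbb{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{\textbf{Torsion and its absence in Kauffman bracket skein modules of knot exteriors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sk(M)$ be the Kauffman bracket skein module of an oriented $3$-manifold $M$ over $\mathbb{Z}[A^{\pm1}]$. Chen found a torsion element in $\Sk(M)$ when $M$ is the exterior of a $4$-strand Montesinos knot whose denominators are at least $3$. For every Montesinos knot with four or more such denominators, we find torsion of infinite rank at each root of unity of order not divisible by $4$. We then disprove the conjecture that a closed essential surface always yields torsion: the exteriors of two cables of the trefoil, and a closed toroidal graph manifold, have torsion-free skein modules. The closed example has generic skein dimension $19$, although its character scheme consists of $18$ reduced points.
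\end{abstract}

\section{Introduction}

Let $R=\mathbb{Z}[A^{\pm1}]$. The {\it Kauffman bracket skein module} $\Sk(M)$ of an oriented $3$-manifold $M$ is the $R$-module spanned by framed links in $M$, subject to isotopy and to
$$L_\times=AL_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})L.$$
For a surface $\Sigma$, stacking makes $\Sk(\Sigma):=\Sk(\Sigma\times[0,1])$ an algebra. Write $\Sk_\zeta(M)$ for the complex vector space obtained by setting $A=\zeta$. By \cite{Bu97,PS00}, $\Sk_{-1}(M)$ is the coordinate ring of the ${\rm SL}(2,\mathbb{C})$-character scheme $\mathcal{X}(M)$.

Essential spheres and tori have long been known to cause torsion in many cases \cite{Pr99}. Chen \cite{Ch23} exhibited a nonzero element killed by $A^4-1$ for the exterior $E_K$ of a Montesinos knot $K=K(a_1/b_1,\ldots,a_4/b_4)$ with all $b_i\ge3$. This exterior is hyperbolic and contains closed essential surfaces of higher genus. Our first result allows more tangles and gives much more torsion. Let $\Psi_n\in R$ be the $n$-th cyclotomic polynomial, and let $\mu$ be a meridian of $K$.

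\begin{thm}\label{thm:montesinos}
Let $K=K(a_1/b_1,\ldots,a_r/b_r)$ be a Montesinos knot with $b_i\ge3$ for at least four indices $i$. For every $n$ not divisible by $4$, the submodule $\{x\in\Sk(E_K)\colon\Psi_nx=0\}$ has infinite rank over $(R/\Psi_n)[\mu]$.
\end{thm}

At most one denominator of a Montesinos knot is even, so this includes all Montesinos knots of length at least $5$. The widest extension of Chen's theorem that one could hope for is a positive answer to the following question.

\begin{prob}\label{prob}
Suppose $M$ is compact and contains a closed two-sided essential surface which is not parallel to the boundary. Must $\Sk(M)$ have torsion?
\end{prob}

A positive answer is conjectured in \cite[Conjecture 1.1]{BD24}, where the conjecture is traced to Przytycki's Problem 1.92 in \cite{Ki97}. The main result of this paper is that the answer is negative, both for knot exteriors and for closed manifolds.

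\begin{thm}\label{thm:cable}
Let $K$ be the $(2,11)$-cable or the $(2,13)$-cable of the right-handed trefoil. Then $\Sk(E_K)$ is torsion-free, although $E_K$ contains an essential torus which is not parallel to the boundary.
\end{thm}

\begin{thm}\label{thm:closed}
Glue two copies of the exterior of a trefoil by matching the meridian of each with the Seifert fiber of the other, so as to get a closed toroidal manifold $\widehat M$ with $H_1(\widehat M)=\mathbb{Z}/35$. There is an exact sequence
$$0\to R^{18}\to\Sk(\widehat M)\to Q\to0,$$
where $Q$ is a submodule of $\mathbb{Q}(A)$ which is not finitely generated. In particular $\Sk(\widehat M)$ is torsion-free of rank $19$. The scheme $\mathcal{X}(\widehat M)$ consists of $18$ reduced points.
\end{thm}

The manifold $\widehat M$ is one of Motegi's Haken manifolds without irreducible representations \cite{Mo88}. Detcherry, Kalfagianni and Sikora \cite[Theorem 1.1]{DKS} proved that the rank of $\Sk(M)$ equals $|\mathcal{X}(M)|$ for closed $M$ with finite reduced character scheme, provided that the skein module is ``tame''. Theorem \ref{thm:closed} shows that this proviso cannot be dropped.

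Belletti and Detcherry \cite{BD24} answered Problem \ref{prob} positively for Seifert manifolds and for closed manifolds with infinitely many characters. Their methods also cover a separating torus when some irreducible representation is noncentral on it and nonabelian on both sides. Closed reducible manifolds are settled in \cite{Red26}, and further examples are studied in \cite{Ka26}. The proof of Theorem \ref{thm:montesinos} follows the counting argument of \cite[Theorem 2.3]{BD24}, using the finiteness theorem of \cite{BD25} and results at roots of unity from \cite{DKS,FKL}. The existence of some $(A\pm1)$-torsion is essentially a consequence of \cite{BD24,BD25} and Chen's representations.

Theorems \ref{thm:cable} and \ref{thm:closed} need a different method. We filter the skein module by the number of intersections with the torus, much as March\'e \cite{Ma10} did with an annulus. The $k$-th graded piece is cyclic and is killed by $A^{4k}-1$. We then construct a linear functional whose denominators are as large as these relations permit, and this leaves no room for torsion.

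Section 2 contains the skein calculations. In Section 3 we compute the functional in terms of $q$-Hermite polynomials and prove Theorems \ref{thm:cable} and \ref{thm:closed}. Section 4 proves Theorem \ref{thm:montesinos}.

Throughout, $q=A^2$, $\{n\}=q^n-q^{-n}$, $\{n\}!=\{1\}\cdots\{n\}$, $\gamma_n=q^n+q^{-n}$ and $\alpha=\gamma_1$. The Chebyshev polynomials are defined by $T_n(\sigma+\sigma^{-1})=\sigma^n+\sigma^{-n}$. We write $\doteq$ for equality up to a unit of $R$. We put $\KK=\mathbb{C}(A)$, and a subscript $\KK$ denotes extension of scalars.

\section{Skein calculations}

\subsection{Set up}

Let $T$ be a torus with a chosen stacking direction. Let $\QT$ be the algebra with $R$-basis $e_\nu$, $\nu\in H_1(T)$, and product $e_\nu e_{\nu'}=A^{\langle\nu,\nu'\rangle}e_{\nu+\nu'}$. The sign of the intersection form $\langle\ ,\ \rangle$ changes with the stacking direction. By \cite{FG00}, $\Sk(T)$ is the subalgebra fixed by the involution $e_\nu\mapsto e_{-\nu}$. For primitive $\nu$, the element $(\nu)=e_\nu+e_{-\nu}$ is the corresponding curve, also written $\nu$, and $(j\nu)=T_j(\nu)$. Thus
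\begin{align}
(\nu)(\nu')=A^{\langle\nu,\nu'\rangle}(\nu+\nu')+A^{-\langle\nu,\nu'\rangle}(\nu-\nu').\label{eq:FG}
\end{align}

Suppose $d=\langle m,\nu\rangle=\pm1$. The skein module $\UU_\nu$ of the solid torus with meridian $\nu$ is the anti-invariant part of $\QT/\QT(e_\nu+1)$. It has the basis $b_j=e_{jm}-e_{-jm}$, $j\ge1$, where $b_1$ is the empty link $\emptyset$, and
\begin{align}
(pm+r\nu)b_j=(-1)^rA^{-prd}\big(q^{-rjd}b_{j+p}+q^{rjd}b_{j-p}\big).\label{eq:U}
\end{align}
Let $\NN_\nu$ be the invariant part of $\QT/\QT(e_\nu-1)$, and let $v$ be the class of $1$. Then $\NN_\nu$ is free over $R[m]$ on $v$, and
\begin{align}
(pm+r\nu)T_j(m)v=A^{-prd}\big(q^{-rjd}T_{j+p}(m)+q^{rjd}T_{j-p}(m)\big)v.\label{eq:N}
\end{align}

\medskip\noindent{\it The cable space.}
Let $V_2$ be the oriented twisted $I$-bundle over a M\"obius band $B$. It is a solid torus, bounded by the annulus $\mathcal{A}=\partial B\times I$ and a second annulus $\mathcal{A}'$. Form $C$ by gluing $V_2$ to $T\times[0,1]$, identifying $\mathcal{A}$ with a neighborhood of an essential curve $f$ in $T\times\{1\}$. The boundary of $C$ consists of $T=T\times\{0\}$ and another torus $T'$. On both tori we stack towards $T'$, so $\Sk(C)$ is a left $\Sk(T')$-module and a right $\Sk(T)$-module.

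Choose $s\subset T$ with $\langle f,s\rangle=1$. Choose $m\subset T'$ which agrees with $s\times\{1\}$ outside $\mathcal{A}'$ and satisfies $2m=2s+f$ in $H_1(C)$. Then $\langle f,m\rangle=1$. The manifold $C$ is Seifert fibered with regular fiber $f$. It is the exterior of the $(2,4)$-torus link, with meridians $s$ and $m$. Put $s_j=(s+jf)$ and $m_j=(m+jf)$.

The arcs $s\cap\mathcal{A}$ and $m\cap\mathcal{A}'$ form a longitude of $V_2$. Join it to the core of $V_2$ by an annulus, and add $s\times[0,1]$. This gives a pair of pants $P$, bounded by $s$, $m$ and the core, and $C$ is obtained from $P\times I$ by attaching a $2$-handle.

Filling $T$ along $s$ turns $C$ into a solid torus with meridian $2m-f$ and longitude $m$. Let $\kappa$ be the unit multiple of the framed core of $V_2$ which becomes $-A^2b_2$ in this filling. By (\ref{eq:U}), $\Sk(V_2)=R[f]\oplus R[f]\kappa$. We call these summands the even and odd parts.

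\medskip\noindent{\it The trefoil.}
Let $Y=C\cup V_3$ be the filling of $T'$ along $3m-f$. It is the exterior of a trefoil, with meridian $\mu=s$, regular fiber $h=f$ and longitude $\lambda=h+6\mu$. On $\partial Y$ we stack outwards, so that $\langle\mu,h\rangle=1$. The basis in the next statement is due to Bullock \cite{Bu95}. The action was computed by Gelca \cite{Ge02}, by formulas with coefficients in $R$, and was put in this form by Berest and Samuelson \cite[Section 4]{BS16}.

\begin{prop}\label{prop:trefoil}
The module $\Sk(Y)$ is free over $R[\mu]$ with basis $\emptyset,u$. Here $u=y+\omega\emptyset$, where $\omega$ is a unit and $y$ is a knot which vanishes in $H_1(Y;\mathbb{Z}/2)$. There is an exact sequence of $\Sk(\partial Y)$-modules
$$0\to\UU_\lambda\to\Sk(Y)\to\NN_h\to0,\qquad b_1\mapsto u,\quad\emptyset\mapsto v.$$
\end{prop}

\subsection{Basic formulas}

\begin{lem}\label{lem:cable}
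In $\Sk(C)$, for all $j$,
\begin{align}
m_j\kappa=s_j-As_{j+1},\qquad\kappa s_j=m_j-Am_{j-1}.\label{eq:cable}
\end{align}
\end{lem}

\begin{proof}
Twisting along a vertical annulus from $T$ to $T'$ fixes $\kappa$ and raises $j$ by one, so one value of $j$ suffices. The handlebody $P\times I$ has a meridian disk dual to $s$ and one dual to $\kappa$. Counting intersections with them shows that $s_{-1},s_0,s_1,m_0\kappa$ lie in the span of the three diagrams $s,s\kappa^2,m\kappa$ on $P$. Likewise $m_{-1},m_0,\kappa s_0$ lie in the span of $m,s\kappa$. These two spans are free submodules of $\Sk(P\times I)$.

Now twist once and fill $T$ along $s$. By (\ref{eq:U}), the seven elements become
\begin{gather*}
s_0=-\alpha b_1,\qquad s_1=Ab_3-A^{-3}b_1,\qquad s_2=-A^8b_5+b_3+(1-A^{-4})b_1,\\
m_1\kappa=A^9b_5-Ab_1,\qquad m_0=b_2,\qquad m_1=-A^5b_4+Ab_2,\qquad\kappa s_1=-A^5b_4.
\end{gather*}
The images of $s_0,s_1,s_2$ are independent, and so are those of $m_0,m_1$. Hence the map is injective on both spans. The displayed values satisfy (\ref{eq:cable}) for $j=1$.
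\end{proof}

Consider the $\Sk(T')$-module $Q_0=\Sk(C)\otimes_{\Sk(T)}\NN_s$. Write $v$ for $\emptyset\otimes v$, and put
$$\delta_l=T_l(f)v,\qquad t_j=T_j(m)\kappa v,\qquad E=R[m]\kappa v.$$

\begin{lem}\label{lem:Q0}
In $Q_0$,
\begin{gather}
t_{2l}=(-1)^lq^{-l^2}\kappa\delta_l,\qquad t_{2l+1}=(-1)^{l+1}q^{-l^2-l}(\delta_{l+1}-\delta_l),\label{eq:t}\\
(f-\gamma_k)T_k(m)v=-q^kt_{k+1}-q^{-k}t_{k-1}.\label{eq:eigen}
\end{gather}
Moreover, $E=R[f]\kappa v+R[f](f-2)v$ and $Q_0=R[m]v+E$.
\end{lem}

\begin{proof}
By (\ref{eq:N}), $s_j\delta_l=A^{-j}(q^{-l}\delta_{l+j}+q^l\delta_{l-j})$. Together with (\ref{eq:FG}) and (\ref{eq:cable}), this gives
\begin{align*}
m\kappa\delta_l&=(s_0-As_1)\delta_l=q^l(\delta_l-\delta_{l-1})-q^{-l}(\delta_{l+1}-\delta_l),\\
m(\delta_{l+1}-\delta_l)&=A^{-l-1}(m_{l+1}-Am_l)v-A^l(m_{-l}-Am_{-l-1})v\\
&=q^{-l-1}\kappa\delta_{l+1}-q^l\kappa\delta_l.
\end{align*}
So the right sides in (\ref{eq:t}) satisfy $mt_j=t_{j+1}+t_{j-1}$, with the correct values at $j=0,1$. This proves (\ref{eq:t}) and the description of $E$. The last assertion follows, since the diagrams $m^i\kappa^js^l$ span $\Sk(C)$.

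Let $D_k=A^{-k}(km+f)v-T_k(m)v$. By (\ref{eq:FG}), $mD_k=D_{k+1}+D_{k-1}$. Since $D_0=(f-2)v=-t_1$ and $D_1=A^{-1}\kappa s_1v=-t_2$, we get $D_k=-t_{k+1}$ for all $k\in\mathbb{Z}$. Finally, (\ref{eq:FG}) gives $(f-\gamma_k)T_k(m)v=q^kD_k+q^{-k}D_{-k}$, which is (\ref{eq:eigen}).
\end{proof}

\begin{lem}\label{lem:ell}
{\rm(i)} For $w_i\in\Sk(V_i)$, the image of $w_2\sqcup w_3\in\Sk(Y)$ in $\NN_h$ is $\ell(w_2\otimes w_3)v$ for a scalar $\ell(w_2\otimes w_3)\in R$. This scalar vanishes if $w_2$ is odd. It is multiplied by $2$ when $h$ acts on $w_2$ or on $w_3$.

{\rm(ii)} Specialize $A$ to a root of unity, and let $N$ be the order of $q^2$. Let $x_2$ be a longitude of $V_2$ meeting $h$ once, and $x_3$ any essential curve on $\partial V_3$. Then $\ell$ vanishes on the images of $T_{2N}(x_2)+2$ and of $T_{6N}(x_3)-2$.
\end{lem}

\begin{proof}
(i) The images of $\Sk(V_3)$ and $\kappa\Sk(V_3)$ in $\NN_h=R[\mu]v$ are finitely generated over $R[h]$, and $h$ acts diagonally on the $T_l(\mu)v$. So their degrees in $\mu$ have maxima $D$ and $D'$, with $D'=-\infty$ if the second image is zero. The second identity in (\ref{eq:cable}) gives $D'+1\le D$. By (\ref{eq:N}), for $l>0$ the operator $\mu-A(\mu+h)$ sends $T_l(\mu)v$ to $(1-q^{-l})T_{l+1}(\mu)v$ plus lower terms. So if $D>0$, the first identity in (\ref{eq:cable}) gives $D'\ge D+1$, which is impossible. Thus $D=0$ and $D'=-\infty$. The assertions follow because $hv=2v$.

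(ii) Let $\varepsilon=q^N=\pm1$. If $N$ is even, then $\varepsilon=-1$. The fiber $h$ is $2x_2$ plus or minus the meridian of $V_2$. So (\ref{eq:U}) gives
$$T_N(h)b_j=(-1)^N\varepsilon^{N+j}T_{2N}(x_2)b_j.$$
The sign is $-1$ for odd $j$, that is, on the even part. Since $T_N(2)=2$, the first claim follows from (i).

Write $3x_3=jh+i\nu$, where $\nu$ is the meridian of $V_3$. The elements $e_{2N\nu'}$ are central in $\QT$ and multiplicative in $\nu'$, and $e_{2N\nu}$ acts as $1$ on $\QT/\QT(e_\nu+1)$. Hence $T_{6N}(x_3)$ acts on $\Sk(V_3)$ as $T_{2Nj}(h)$, and (i) applies again.
\end{proof}

\subsection{An identity in a twisted $I$-bundle}\label{sec:AW}

Let $F$ be a projective plane with two holes, and $H$ the oriented twisted $I$-bundle over $F$. The horizontal boundary of $H$ is a $4$-holed sphere $\Sigma$, and $\Sk(\Sigma)$ acts on $\Sk(H)$. Two boundary curves of $\Sigma$ lying over the same hole act in the same way. Call the two resulting central operators $x_2,x_3$.

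Take two projective lines in $F$ which meet once and separate the holes, and let $f,g\subset\Sigma$ be their preimages. Put
$$z_n={\prod}_{j=0}^{n-1}(g-\gamma_{2j})\emptyset,\qquad\phi_n=x_2^2+x_3^2+\gamma_{2n-1}x_2x_3+\{2n-1\}^2.$$

\begin{lem}\label{lem:AW}
For all $n\ge1$, $(f-\gamma_{2n})z_n=\phi_nz_{n-1}$.
\end{lem}

\begin{proof}
Draw $f$ and $g$ on $F$ as the boundaries of thin neighborhoods of the two lines. They cross at the four corners of a small square. One strand of $f$ passes over $g$ and the other passes under. Each corner faces one of the holes, and opposite corners face the same hole.

Call a corner open if its smoothing joins the square to the region of that hole. The weight of a state is the product, over its open corners, of $q$ for a corner on one strand of $g$ and $q^{-1}$ for a corner on the other. The sixteen states contribute to $fg\emptyset$ as follows.
$$\begin{array}{l|l}
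\text{open corners}&\text{total contribution}\\\hline
\text{none}&-\alpha x_2x_3\\
\text{one}&2\alpha x_2x_3\\
\text{two opposite}&x_2^2+x_3^2\\
\text{two on a strand of }f&2f\\
\text{two on a strand of }g&\gamma_2g\\
\text{three}&-2\alpha^2\\
\text{four}&\alpha^2
\end{array}$$
Hence $(f-\gamma_2)(g-2)\emptyset=\phi_1\emptyset$, which is the case $n=1$. By symmetry, $(g-\gamma_2)(f-2)\emptyset=\phi_1\emptyset$. Note that $\phi_0=\phi_1$. With the convention $\phi_0z_{-1}=(f-2)\emptyset$, the lemma therefore holds for $n=0$, and $g\phi_0z_{-1}=\phi_0z_0+\gamma_{-2}\phi_0z_{-1}$.

By \cite{BP00}, there is a curve $e\subset\Sigma$ such that, as operators on $\Sk(H)$,
$$qfg-q^{-1}gf=\{2\}e+\{1\}(x_2^2+x_3^2),\qquad qge-q^{-1}eg=\{2\}f+2\{1\}x_2x_3.$$
Eliminating $e$ gives the Askey--Wilson relation
$$g^2f-\gamma_2gfg+fg^2+\{2\}^2f+\{1\}^2(x_2^2+x_3^2)g+2\{1\}\{2\}x_2x_3=0.$$
Apply it to $z_n$, using $gz_j=z_{j+1}+\gamma_{2j}z_j$ and the lemma for $n$ and $n+1$. The result is the lemma for $n+2$. Indeed, the comparison of the coefficients of $z_{n+2},z_{n+1},z_n,z_{n-1}$ reduces to the identities
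\begin{align*}
\gamma_{2n}-\gamma_2\gamma_{2n+2}+\gamma_{2n+4}&=0,\\
\phi_n-\gamma_2\phi_{n+1}+\phi_{n+2}&=\{1\}\{3\}\gamma_{4n+2}+\{1\}^2(2-x_2^2-x_3^2),\\
\{2n+1\}\phi_n-\{2n-1\}\phi_{n+1}&=\{1\}\gamma_{2n}\big(x_2^2+x_3^2-\{2n-1\}\{2n+1\}\big)+2\{2\}x_2x_3,\\
\gamma_{2n-2}^2-\gamma_2\gamma_{2n-2}\gamma_{2n}+\gamma_{2n}^2&=-\{2\}^2,
\end{align*}
each of which is immediate from the definitions.
\end{proof}

\subsection{Cutting along a torus}

Mark $2k>0$ points in a small disk on $T$, framed by a constant vector field. Consider the skein algebra of tangles in $T\times[0,1]$ with these endpoints on both ends. Let $J$ be the ideal spanned by the tangles which meet some level torus in fewer than $2k$ points. Let $\beta_\nu$ be the braid which moves the first point around the curve $\nu$.

\begin{lem}\label{lem:torus}
Let $f,s$ be a basis of $H_1(T)$. Modulo $J$, every framed braid is a unit multiple of some $\beta_s^i\beta_f^j$. Moreover, $\{k\}\cdot{\rm id}\in J$.
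\end{lem}

\begin{proof}
Modulo $J$, a half twist of two strands equals $A^{\pm1}$, since one of its smoothings lies in $J$. A change of framing is also a unit. So the braid group acts through $\beta_s$, $\beta_f$ and units, and moving any other point around $s$ or $f$ gives a unit multiple of $\beta_s$ or $\beta_f$.

If one point moves around $s$ and another around $f$, their paths cross once, and the commutator is a full twist of two strands. Thus $\beta_s\beta_f=q^{\pm1}\beta_f\beta_s$. The translation of all the points around $s$ is a unit multiple of $\beta_s^{2k}$, and it commutes with $\beta_f$. Hence $q^{2k}=1$ modulo $J$.
\end{proof}

By induction, over $\KK$ the identity on any even number of points is a linear combination of tangles which miss a level torus. So if $T$ separates a manifold into $W$ and $W'$, then
\begin{align}
\Sk_\KK(W\cup_TW')=\Sk_\KK(W)\otimes_{\Sk_\KK(T)}\Sk_\KK(W').\label{eq:glue}
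\end{align}
The inverse of the obvious map inserts such an expression for the identity at $T$. It is well defined: a tangle between two sets of points, composed with these expressions on both sides, is replaced by elements of $\Sk_\KK(T)$, and these pass across the tensor sign. This is a form of the Morita equivalence in \cite{GJV}.

For $W=C$ or $Y$, let $\overline\Sk(W;k)$ be the skein module of tangles with $2k$ endpoints on $T$, modulo the tangles which meet a torus parallel to $T$ in fewer points.

\begin{lem}\label{lem:graded}
There is a tangle $\eta_k$ with $\beta_f^{\pm1}\eta_k\in R\eta_k$, such that $\overline\Sk(C;k)$ is spanned by the elements $m^i\beta_s^j\eta_k$, and $\overline\Sk(Y;k)$ is spanned by the elements $\beta_s^j\eta_k$.
\end{lem}

\begin{proof}
Push a tangle into $P\times I$, with its ends on $s$, and resolve the crossings. A diagram with an arc parallel into $s$ vanishes in $\overline\Sk$. So up to braids, $\overline\Sk$ is spanned by the diagrams $m^i\kappa^j\xi_k$, where $\xi_k$ consists of $k$ parallel arcs separating $\kappa$ from $m$.

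For $W=Y$, we first remove the factor $m^i$. The solid torus $V=V_3\cup\big((T\setminus\mathcal{A})\times[0,1]\big)$ meets $T$ in an annulus which winds three times around $V$. Slide the arc $\xi$ nearest to $m$ into $V$, together with the copies of $m$, and leave the other components outside. View $V$ as a thickened annulus with core $m$. Modulo diagrams with a trivial arc, the tangles in $V$ with two endpoints are spanned by the $m^i\xi$.

Take a simple closed curve on $\partial V$ which winds $d\ge1$ times, and cut it open at the two marked points. Its union with $m^i$ has a diagram whose strands run monotonically around the annulus. The oriented smoothing is $m^{i+d-1}\xi$, and every other state meets some meridian disk in fewer points. So this union is a unit multiple of $m^{i+d-1}\xi$ plus lower terms. The curve $f$, with $d=3$, gives an arc parallel into $T$, which vanishes in $\overline\Sk$. The curve $m-f$, with $d=2$, gives $\xi$ with one end moved around $f$. By induction on $i$, each $m^i\xi$ is a combination of $\xi$ and this last arc. Thus $\overline\Sk(Y;k)$ is spanned by braids applied to the $\kappa^j\xi_k$.

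In both cases, $\kappa^j\xi_k$ can be slid into $V_2\cup(\mathcal{A}\times[0,1])$, which is the $I$-bundle over a M\"obius band. A M\"obius band carries just one crossingless diagram with $2k$ endpoints and no trivial circle or boundary-parallel arc, namely $k$ arcs through the crosscap. Call it $\eta_k$. Every tangle in this $I$-bundle is then a multiple of $\eta_k$ in $\overline\Sk$. This applies to $\kappa^j\xi_k$ and to $\beta_f^{\pm1}\eta_k$, and Lemma \ref{lem:torus} completes the proof.
\end{proof}

\subsection{Replacing the trefoil by the unknot}

Suppose $Y$ is glued to a boundary torus $T$ of a manifold $W$. Let $W(\lambda)$ be the filling of $W$ along the longitude of $Y$.

\begin{prop}\label{prop:iota}
The map $L\mapsto L\sqcup u$, for links $L\subset W$, induces a map $\iota:\Sk(W(\lambda))\to\Sk(W\cup Y)$.
\end{prop}

\begin{proof}
The kernel of $\Sk(W)\to\Sk(W(\lambda))$ is spanned by handle slides \cite[Proposition 2.2]{Pr99}. Consider the skein module of $Y$ with two marked points. Let $o$ be a trivial arc near $\partial Y$, and $o'$ its slide over $\lambda$. It suffices to show that $\Delta=(o'-o)\sqcup u$ vanishes.

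By Lemma \ref{lem:torus} with $k=1$, an element of this module is killed by $\{1\}$ whenever all its closures by tangles in a collar of $\partial Y$ vanish. This applies to $\Delta$, because $u$ generates a copy of $\UU_\lambda$. It also applies to any torsion element, because $\Sk(Y)$ is free. If $\Delta=\{1\}\Delta'$, then $\Delta'$ is torsion, and so $\Delta=0$. Hence it is enough to prove $\Delta=0$ over $\Lambda=\mathbb{Z}[A]/(A^4-1)$.

Over $\Lambda$, a crossing change multiplies a link by $q$. Let $L$ be a link in $Y$, or a tangle closed up by a trivial arc, with $c$ components. Its Kauffman bracket in $S^3$ is $2^c\omega(L)$ for some $\omega(L)\in\{\pm A^j\}$. The class $[L]=\omega(L)^{-1}L$ depends only on the homotopy class of $L$, and a trivial circle has class $2$.

In a skein triple, one member has one more component than the other two. Evaluating in $S^3$ shows that the skein relation says that its class is the sum of the other two classes. So, with a closed component read as a trace and the arc as an element of $\pi_1(Y)$, the skein relations become exactly the ${\rm SL}_2$ identity $w+w^{-1}=\tr\,w$ and its consequences.

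Write $\pi_1(Y)=\langle\mu,\mu'\mid\mu\mu'\mu=\mu'\mu\mu'\rangle$ and $\tau=\tr(\mu\mu')$. Then $\mu\mu'\mu=\tau\mu-\mu'^{-1}$ and $\mu'\mu\mu'=\tau\mu'-\mu^{-1}$, so
$$(\tau-1)(\mu-\mu')=0.$$
As $\lambda$ lies in the normal closure of $\mu'\mu^{-1}$, it follows that $(\tau-1)(\lambda-1)=0$. It also follows that the ring of traces is spanned by $1$ and $\tau-1$ over $\Lambda[\tr\,\mu]$.

A $0$-framed knot has $\omega=-q$, and $\omega(L\sqcup L')=\omega(L)\omega(L')q^{{\rm lk}(L,L')}$. Since ${\rm lk}(y,\lambda)$ is even, $\Delta$ becomes $-qu(\lambda-1)$, and the equation $\lambda u=-\alpha u$ in $\UU_\lambda$ becomes $(\tr\,\lambda-2)u=0$. On the curve of irreducible characters of $Y$ we have $\tau=1$, while $\tr\,\mu$ and $\tr\,\lambda$ are nonconstant. Therefore $u$ is a multiple of $\tau-1$, and $\Delta=0$.
\end{proof}

\section{Proving Theorems \ref{thm:cable} and \ref{thm:closed} using a filtration}

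\subsection{Preliminary}

For $r\in\mathbb{Z}$, let $M_r=Y\cup_TC$, glued so that $s=h$ and $f=\mu+rh$. From now on $s,f,m,\kappa$ refer to this outer copy of $C$. For $r=2$ and $r=-2$ we have $f=2\lambda-11\mu$ and $f=13\mu-2\lambda$. So, up to mirror image, $M_{\pm2}$ are the knot exteriors in Theorem \ref{thm:cable}.

Filling $M_0$ along $3m-f$ gives $\widehat M=Y\cup Y'$. Here $Y'$ is a second copy of $Y$, with $\mu'=h$ and $h'=\mu$; primes now refer to this copy.

We treat both cases together, writing $M=Y\cup W$ with $W=C$ or $W=Y'$. Put $R'=R[m]$ and $\KK'=\KK[m]$ in the first case, and $R'=R$ and $\KK'=\KK$ in the second.

Let $Q$ be the cokernel of $\iota:\Sk(W(\lambda))\to\Sk(M)$, and denote the class of the empty link by $v$. Let $F_k\subset Q$ be the span of the links which meet $T$ in at most $2k$ points. Then $F_0$ is a quotient of $\Sk(W)\otimes_{\Sk(T)}\NN_h$.

The fibers $h$ of $Y$ and $f$ of $W$ form a basis of $H_1(T)$. So a braid inserted at $T$ splits into a power of $\beta_h$, which is absorbed in $Y$, and a power of $\beta_f$, which is absorbed in $W$. By Lemmas \ref{lem:torus} and \ref{lem:graded}, there is an element $\mathbf{e}_k$ such that
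\begin{align}
F_k=R'\mathbf{e}_k+F_{k-1},\qquad\{k\}F_k\subset F_{k-1}\qquad(k\ge1).\label{eq:filtration}
\end{align}

\begin{lem}\label{lem:F0}
If $W=C$, then $F_0=R'v+R'\kappa v$. If $W=Y'$, then $u'\sqcup\Sk(Y)$ vanishes in $Q$, and $F_0=Rv$.
\end{lem}

\begin{proof}
The first assertion is contained in Lemma \ref{lem:Q0}. Let $W=Y'$. By Proposition \ref{prop:iota} applied to $Y'$, the map $L\mapsto u'\sqcup L$ factors through $\Sk(Y(\lambda'))$. Let $G$ be the quotient of $\Sk(Y(\lambda'))$ by the image of $\UU_\lambda$. We show that $G=0$.

The slope $\lambda'=\mu+6h$ has $\langle\lambda',h\rangle=1$. So $G$ is a quotient of $\NN_h=R[\lambda']v$. Since $\lambda'$ bounds a disk, $G=Rv$. By (\ref{eq:N}), the curve $\lambda'+ih$ has class $-A^{-i}\alpha v$ in $G$. By (\ref{eq:U}) in the filling solid torus, the curve $\lambda'+h$ also has class $-A^{-3}hv=-2A^{-3}v$. Comparing the two gives $\{1\}G=0$.

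It follows that $\alpha=2q$ on $G$, and that a homotopy changes the class of a knot by a unit. The manifold $Y(\lambda')$ is a lens space, in which every knot is homotopic to some $\lambda'+ih$. So every knot has class $\doteq2v$. The core of $V_2\subset Y$ has class $0$ by Lemma \ref{lem:ell} (i), and $y$ has class $\doteq v$ by Proposition \ref{prop:trefoil}. Hence $G=0$.

Thus $u'\sqcup\Sk(Y)$ lies in the image of $\iota$. So $F_0$ is a quotient of $\Sk(Y')/\Sk(Y')(\mu'-2)$ in which $u'$ vanishes, and $F_0=Rv$.
\end{proof}

\begin{lem}\label{lem:generic}
The map $\iota_\KK$ is injective, and the generators in Lemma \ref{lem:F0} form a basis of $Q_\KK$ over $\KK'$.
\end{lem}

\begin{proof}
Work over $\KK$, with tensor products over $\Sk_\KK(T)$. Let $Z=\Sk_\KK(W)$, and let $n\in\{2,1\}$ be the number of generators in Lemma \ref{lem:F0}. Then $Z$ is free of rank $n+1$ over $\KK'[s]$. For $W=Y'$ this is Proposition \ref{prop:trefoil}. For $W=C$ it is the theorem of L\^e and Tran \cite{LT14} that the skein module of the two-bridge link $\mathfrak{b}(2p,p')$ is free of rank $p+1$ over the polynomials in its two meridians. By (\ref{eq:glue}), $\iota_\KK$ is the map $Z\otimes\UU_\lambda\to Z\otimes\Sk_\KK(Y)$, and $Q_\KK=Z\otimes\NN_s$.

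Let $I=\Sk_\KK(T)/\Sk_\KK(T)(s-2)$. Then ${\rm Tor}_1(Z,I)=0$ and $Z\otimes I\cong\KK'^{\,n+1}$. Also, $I$ is the invariant part of $\QT/\QT(e_s-1)^2$. This gives an exact sequence
$$0\to\UU'\to I\to\NN_s\to0,$$
where $\UU'$ is the anti-invariant part of $\QT/\QT(e_s-1)$.

Choose $\chi\in H^1(W;\mathbb{Z}/2)$ with $\chi(s)=1$, and with $\chi(m)=0$ if $W=C$. Then $\UU'$ is $\UU_s$ twisted by $(\nu)\mapsto(-1)^{\chi(\nu)}(\nu)$, and the automorphism $L\mapsto(-1)^{\chi(L)}L$ of $Z$ undoes the twist. So $Z\otimes\UU'\cong\Sk_\KK(W(s))\cong\KK'$, because $W(s)$ is a solid torus with core $m$, or $S^3$. We obtain an exact sequence
$$0\to{\rm Tor}_1(Z,\NN_s)\to\KK'\to\KK'^{\,n+1}\to Q_\KK\to0.$$
By (\ref{eq:filtration}), $Q_\KK$ is generated by $n$ elements. Hence the middle map is nonzero, and so injective. It follows that $Q_\KK$ has rank $n$ and that ${\rm Tor}_1(Z,\NN_s)=0$. The latter shows that $\iota_\KK$ is injective.
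\end{proof}

Let $\theta:Q\to\KK'$ be the coefficient of $v$ in this basis. Then $\theta(F_0)=R'$, and $\{k\}!\,\theta(F_k)\subset R'$ by (\ref{eq:filtration}). We now show that these denominators really occur.

\subsection{The $q$-Hermite polynomials}

Let $W=C$. Since $\langle f,h\rangle=1$, there is a horizontal pair of pants in $Y$ bounded by $f$, a longitude $x_2$ of $V_2\subset Y$, and a curve $x_3$ on $\partial V_3$. Its union with the M\"obius band of the outer copy of $C$ is a surface $F$ as in Section \ref{sec:AW}. This embeds $H$ in $M$, in such a way that the operator $f$ of Section \ref{sec:AW} is the action of $f\subset T'$.

The projection of $g$ meets $T$ in four points, so $wz_n\in F_{2n}$ for all $w\in R[x_2,x_3]$. Put $\Phi_n=\phi_1\cdots\phi_n$. Lemmas \ref{lem:AW} and \ref{lem:ell} (i) give, in $Q$,
\begin{align}
{\prod}_{i=1}^n(f-\gamma_{2i})\cdot wz_n=\ell(w\Phi_n)v.\label{eq:product}
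\end{align}
With $m=\sigma+\sigma^{-1}$, the {\it continuous $q$-Hermite polynomial} in base $q^2$ is
$$H_k(m)={\sum}_{i=0}^k\binom{k}{i}_{q^2}\sigma^{k-2i},\qquad\binom{k}{i}_{q^2}=\frac{q^{i(k-i)}\{k\}!}{\{i\}!\{k-i\}!}.$$

\begin{prop}\label{prop:hermite}
For all $w\in R[x_2,x_3]$ and $n\ge1$,
$$\{2n\}!\,\theta(wz_n)=(-1)^nq^{-n^2}\ell(w\Phi_n)H_{2n}(m).$$
\end{prop}

\begin{proof}
Write $wz_n=a_0v+\sum_{k>0}a_kT_k(m)v+\mathbf{e}$, with $a_k\in\KK$ and $\mathbf{e}\in E_\KK$. The submodule $E_\KK$ is stable under $f$. Modulo $E_\KK$, the vector $T_k(m)v$ is an eigenvector of $f$ with eigenvalue $\gamma_k$, by (\ref{eq:eigen}). So (\ref{eq:product}) forces $a_k=0$ unless $k\in\{0,2,\ldots,2n\}$. We claim that
\begin{align}
a_{2j}=\frac{(-1)^nq^{-j^2}\ell(w\Phi_n)}{\{n+j\}!\{n-j\}!}\qquad(0\le j\le n),\label{eq:coefficient}
\end{align}
which is equivalent to the proposition. For $j=0$ this follows from (\ref{eq:product}) modulo $E_\KK$, since $2-\gamma_{2i}=-\{i\}^2$.

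Let $j\ge1$. By (\ref{eq:t}) and (\ref{eq:eigen}), $(f-\gamma_{2j})T_{2j}(m)v=\rho_j(f)v$, where
$$\rho_j=(-1)^jq^{-j^2}\big(q^j(T_{j+1}-T_j)-q^{-j}(T_j-T_{j-1})\big).$$
Its value at $\gamma_{2j}$ is
$$(-1)^jq^{-j^2}\{j\}\big(q^j\{2j^2+j\}-q^{-j}\{2j^2-j\}\big)=(-1)^jq^{j^2}\{j\}\{2j\}.$$
By (\ref{eq:t}) and Lemma \ref{lem:generic}, $v$ and $\kappa v$ generate a free $\KK[f]$-module which contains $E_\KK$. Expand (\ref{eq:product}) in this module, take the coefficient of $v$, and set $f=\gamma_{2j}$. Only one term on the left survives, and we get
$$a_{2j}\,\rho_j(\gamma_{2j}){\prod}_{i\ne j}(\gamma_{2j}-\gamma_{2i})=\ell(w\Phi_n).$$
Since $\gamma_{2j}-\gamma_{2i}=\{j+i\}\{j-i\}$, the product over $1\le i\le n$, $i\ne j$, equals $(-1)^{n-j}\{n+j\}!\{n-j\}!/(\{j\}\{2j\})$. This proves (\ref{eq:coefficient}).
\end{proof}

\begin{lem}\label{lem:nonzero}
Let $W=C$ or $Y'$, and let $\zeta$ be a root of unity. For arbitrarily large $k$, some element of $\{k\}!\,\theta(F_k)\subset R'$ is nonzero at $A=\zeta$.
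\end{lem}

\begin{proof}
Set $A=\zeta$, and let $N$ be the order of $q^2$. By Lemma \ref{lem:ell} (ii), $\ell$ descends to the finite-dimensional algebra
$$\mathbb{C}[x_2,x_3]/\big(T_{2N}(x_2)+2,\ T_{6N}(x_3)-2\big),$$
and $\ell(1)=1$. Writing $x_3=\beta+\beta^{-1}$, we have
$$\phi_j=(x_2+q^{2j-1}\beta+q^{1-2j}\beta^{-1})(x_2+q^{1-2j}\beta+q^{2j-1}\beta^{-1}).$$
So $\phi_j=0$ implies $T_{2N}(x_2)=T_{2N}(x_3)$. At a point of our algebra the left side is $-2$, and the right side is $2$ or $-1$. Hence $\Phi_n$ is invertible in the algebra, and $\ell(w\Phi_n)\ne0$ for some monomial $w$. As $H_{2n}$ is monic, Proposition \ref{prop:hermite} settles the case $W=C$.

The inclusion $M_0\subset\widehat M$ induces a map between the modules $Q$ which respects the filtrations. By Lemma \ref{lem:F0} and Lemma \ref{lem:ell} (i) for $Y'$, this map kills $E$ and sends $p(m)v$ to $\ell(\emptyset\otimes p(m))v$. So, for $\widehat M$ and before specializing,
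$$\{2n\}!\,\theta(m^iwz_n)\doteq\ell(w\Phi_n)\cdot\ell\big(\emptyset\otimes m^iH_{2n}(m)\big).$$
Take $n$ divisible by $N$. At $A=\zeta$, the $q$-Lucas theorem gives $H_{2n}(m)=T_N(m)^{2n/N}$. This is invertible modulo $T_{6N}(m)-2$, because $T_6(0)=-2$. By Lemma \ref{lem:ell} (ii), the last factor is therefore nonzero for some $i$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{prop}\label{prop:Q}
The kernel of $\theta$ is contained in $F_0$. Consequently $Q$ is torsion-free.
\end{prop}

\begin{proof}
Let $k\ge1$ and $p_k=\{k\}!\,\theta(\mathbf{e}_k)\in R'$. Suppose $p_k$ vanishes at a root $\zeta$ of $\{k\}$. By (\ref{eq:filtration}), all of $\{k\}!\,\theta(F_k)$ then vanishes at $\zeta$. So does $\{k'\}!\,\theta(F_{k'})$ for every $k'\ge k$, since it is contained in $\{k\}!\,\theta(F_k)$. This contradicts Lemma \ref{lem:nonzero}. Thus $p_k$ is coprime to $\{k\}$ in the unique factorization domain $R'$.

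Now let $x=a\mathbf{e}_k+x'$ with $a\in R'$ and $x'\in F_{k-1}$, and suppose $\theta(x)=0$. Then
$$ap_k=-\{k\}\cdot\{k-1\}!\,\theta(x')\in\{k\}R'.$$
So $\{k\}$ divides $a$, and $x\in F_{k-1}$ by (\ref{eq:filtration}). By induction, $x\in F_0$. Finally, $\theta$ kills torsion, and $F_0$ is free by Lemmas \ref{lem:F0} and \ref{lem:generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cable}]
For $M_{\pm2}$, the manifold $C(\lambda)$ is the exterior of the $(2,11)$- or $(2,13)$-torus knot. Its skein module is free over $R$ \cite{Bu95}. So $\iota$ is injective, by Lemma \ref{lem:generic}. Thus $\Sk(M_{\pm2})$ is an extension of the torsion-free module $Q$ by a free module. The torus $T$ is a companion torus, so it is essential and not parallel to the boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The slope $\lambda=\mu'+6h'$ meets $h'$ once and $\lambda'=h'+6\mu'$ in $35$ points. So $Y'(\lambda)$ is a lens space of order $35$, whose skein module is free of rank $18$ \cite{HP93}. As before, $\iota$ is injective. By Proposition \ref{prop:Q} and Lemma \ref{lem:F0}, $\theta$ embeds $Q$ in $\mathbb{Q}(A)$.

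The element $\theta(\mathbf{e}_k)=p_k/\{k\}!$ has a pole of order $k$ at $A=-1$. Hence $Q$ is not finitely generated, and it becomes zero when $A$ is specialized to $-1\in\mathbb{C}$. It follows that $\dim\Sk_{-1}(\widehat M)\le18$. Since $H_1(\widehat M)=\mathbb{Z}/35$, there are $18$ abelian characters. So these make up all of $\mathcal{X}(\widehat M)$, and they are reduced points.
\end{proof}

\section{Proving Theorem \ref{thm:montesinos} using ${\rm SL}(2,\mathbb{C})$-representations}

\subsection{Preliminary}

Let $\zeta$ have order $2N$, with $N$ odd. The ring $\Sk_{-1}(M)=\mathbb{C}[\mathcal{X}(M)]$ acts on $\Sk_\zeta(M)$, a knot $L$ acting by disjoint union with $T_N(L)$ \cite{BW16}. We use three known results.
\begin{itemize}
\item[(a)] For compact $M$, the module $\Sk_\zeta(M)$ is finitely generated over $\mathbb{C}[\mathcal{X}(M)]$ \cite{FKL}.
\item[(b)] For closed $M$ and any character $\chi$, there is a surjection $\Sk_\zeta(M)\to\mathbb{C}$ which is equivariant when $\mathbb{C}[\mathcal{X}(M)]$ acts on $\mathbb{C}$ by evaluation at $\chi$ \cite[Theorem 2.2]{DKS}.
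\item[(c)] For any knot $K$, the module $\Sk(E_K)$ has finite rank over $R[\mu]$. This is the main theorem of \cite{BD25} for a torus boundary.
\end{itemize}

\begin{prop}\label{prop:criterion}
Let $K$ be a knot. Suppose $\mathcal{X}(E_K)$ has an irreducible component $\mathcal{Z}$ of dimension at least $2$ on which $\tr\,\mu$ is nonconstant. Then the conclusion of Theorem \ref{thm:montesinos} holds for $K$.
\end{prop}

\begin{proof}
By Barrett's symmetry $A\mapsto-A$ \cite{Ba99}, we may assume $n=2N$ with $N$ odd. Let $\zeta$ be a root of $\Psi_n$. By (a), the support of $\Sk_\zeta(E_K)$ is closed in $\mathcal{X}(E_K)$. By (b), it contains the character of every representation which extends over a Dehn filling.

Suppose the support does not contain $\mathcal{Z}$. Choose an irreducible curve of representations, with characters in $\mathcal{Z}$, on which the peripheral subgroup is upper triangular. Let $\mathsf{m},\mathsf{l}$ be the upper-left entries of the meridian and the longitude. We can arrange that $\mathsf{m}$ is nonconstant and that only finitely many points of the curve lie over the support. On the smooth projective model of the curve, let $\Omega$ be the finite set consisting of these points, the points at infinity, and the points with $\mathsf{m}=\pm1$.

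The degree of $\mathsf{m}^p\mathsf{l}$ tends to infinity with $p$. At each point of $\Omega$, the order of vanishing of $\mathsf{m}^p\mathsf{l}-1$ stays bounded for large $p$, because the order of $p\,d\mathsf{m}/\mathsf{m}+d\mathsf{l}/\mathsf{l}$ does. So $\mathsf{m}^p\mathsf{l}=1$ at some point outside $\Omega$. There the peripheral subgroup is diagonalizable, and the representation extends over the $p$-filling. This is a contradiction.

Hence $\Sk_\zeta(E_K)$ has a quotient of positive rank over $\mathbb{C}[\mathcal{Z}]$. This ring has infinite rank over $\mathbb{C}[\tr\,\mu]$, and $\tr\,\mu$ acts as $-T_N(\mu)$. Therefore $\Sk_\zeta(E_K)$ has infinite rank over $\mathbb{C}[\mu]$.

Let $\mathcal{O}$ be the localization of $R[\mu]$ at the prime $(\Psi_n)$, a discrete valuation ring. Let $S=\Sk(E_K)\otimes\mathcal{O}$, with torsion submodule $S^{\rm t}$. We have shown that $S/\Psi_nS$ has infinite length. By (c), $S/S^{\rm t}$ is torsion-free of finite rank, so its reduction modulo $\Psi_n$ has finite length. Thus $S^{\rm t}/\Psi_nS^{\rm t}$ has infinite length. If the kernel of $\Psi_n$ on $S$ had finite length, then $S^{\rm t}$ would be Artinian, and $S^{\rm t}/\Psi_nS^{\rm t}$ would have finite length. So this kernel has infinite length, as asserted.
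\end{proof}

\subsection{Proof of Theorem \ref{thm:montesinos} and discussion}

\begin{proof}[Proof of Theorem \ref{thm:montesinos}]
We extend the construction in \cite[Section 3]{Ch23}. Consider representations for which, between any two consecutive tangles, the loop around both strands is sent to the identity. Such a representation amounts to a representation of each two-bridge link $B(a_i/b_i)$ obtained by closing the $i$-th tangle, with matching values on the closing arcs. The group of $B(a_i/b_i)$ is generated by the meridians of its two closing arcs.

Select four tangles with $b_i\ge3$. By \cite[Lemma 3.2]{Ch23}, for all but finitely many $\mathsf{t}\in\mathbb{C}$, each of the four links has an irreducible representation in which all meridians have trace $\mathsf{t}$. On the other tangles use abelian representations, which carry a meridian on the left to the same matrix or its inverse on the right.

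An irreducible pair of matrices of trace $\mathsf{t}$ is determined up to conjugacy by the trace of its product, and $\tr(\mathbf{x}^{-1}\mathbf{x}')=\mathsf{t}^2-\tr(\mathbf{x}\mathbf{x}')$. So the pieces fit together once we have matrices $\mathbf{x}_1,\ldots,\mathbf{x}_4$ of trace $\mathsf{t}$ with prescribed values of $\tr(\mathbf{x}_{i-1}\mathbf{x}_i)$, for $i\in\mathbb{Z}/4$. By \cite[Lemma 3.1]{Ch23}, such matrices exist with $\tr(\mathbf{x}_2\mathbf{x}_4)$ equal to any number other than $2$ and $\mathsf{t}^2-2$.

Hence $\tr\,\mu$ and $\tr(\mathbf{x}_2\mathbf{x}_4)$ are algebraically independent on some component of $\mathcal{X}(E_K)$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{rmk}
\rm In the examples of Theorems \ref{thm:cable} and \ref{thm:closed}, a representation which is nonabelian on one side of $T$ sends the fiber of that side to $\pm1$. The two fibers generate $\pi_1(T)$, so no representation is nonabelian on both sides. This is why the torus criterion of \cite{BD24} does not apply. The torus still affects the skein module: in Theorem \ref{thm:closed}, the filtration by intersections with it never stabilizes, and the rank exceeds the number of characters.
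\end{rmk}

\begin{rmk}
\rm Montesinos knots of length at most $3$ have no closed essential surfaces in their exteriors other than the peripheral torus \cite{Oe84}. So Theorem \ref{thm:montesinos} answers Problem \ref{prob} for all Montesinos knots except those of length $4$ with a denominator equal to $2$. We do not decide that case, nor Problem \ref{prob} for hyperbolic manifolds in general. The converse statement, that $\Sk(M)$ is torsion-free when there is no such surface, is not addressed here.
\end{rmk}

\end{document}
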